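\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\Li}{\mathrm{Li}}
\newcommand{\nb}{\nonumber}
\allowdisplaybreaks

\begin{document}

\title{Two-Loop SUSY-QCD Corrections to the Charged Higgs Boson Decay into Chargino and Neutralino}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Strong corrections to the decays $H^+\to\tilde\chi^+_i\tilde\chi^0_j$ first appear at two loops. We calculate the two-loop vertex needed for these corrections in the MSSM, at leading power in the ratio of the electroweakino and top masses to the squark and gluino masses. The dependence on the Higgs, squark and gluino masses and on the complex trilinear couplings is exact. Together with known self-energies, the result determines the quark and squark corrections to the partial widths through relative order $\alpha_s$. It also gives, in closed form, a CP asymmetry that is absent at one loop at the same power.
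\end{abstract}

A heavy charged Higgs boson of the minimal supersymmetric standard model (MSSM) can decay with a large branching ratio into a chargino and a neutralino. These decays measure the Higgs--higgsino--gaugino couplings, which supersymmetry relates to the gauge couplings. Quark and squark loops modify this relation, and their effect does not vanish for heavy squarks \cite{oblique}.

Wan, Ma, Zhang and Jiang \cite{wan} calculated the one-loop corrections from the third generation quarks and squarks and found effects of up to about $10\%$. Complete one-loop results have since been obtained for the real MSSM \cite{full,hfold}, the complex MSSM \cite{hs} and the NMSSM \cite{nmssm}. The one-loop CP asymmetry was studied in Ref.~\cite{frank}. At two loops, the strong corrections are known for the charged Higgs self-energies \cite{martinH} and for the chargino and neutralino self-energies \cite{martinF,se}. The latter implicitly contain the Higgs--higgsino--gaugino vertex at zero Higgs momentum. The decay requires the vertex at $s=m_{H^+}^2$, and the two differ at leading power once $m_{H^+}$ is comparable to the squark masses. To our knowledge this vertex, and hence the width, has not been calculated beyond one loop.

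In this paper we calculate the vertex at $O(\alpha_t\alpha_s)$ and $O(\alpha_b\alpha_s)$ for arbitrary $s$. We assume that the squarks and the gluino, with independent masses of order $M_S$, are heavier than the electroweakinos and the top quark:
\begin{equation}\label{hier}
m\equiv\max(m_t,|\mu|,|M_1|,|M_2|)\ll M_S .
\end{equation}
We keep the leading power of $m/M_S$ and do not expand in $m_{H^+}/M_S$ or $m/m_{H^+}$. This approximation is needed only in the two-loop term, which can be added to an exact one-loop result in the same scheme.

We use dimensional reduction, and all input parameters are $\overline{\rm DR}'$ parameters \cite{drp} at the scale $\mu_R$. The gluon is taken in the Feynman gauge. The electroweak bosons are taken in the Landau gauge, where $H^+$--$W^+$ mixing does not contribute.

We first fix the conventions. The superpotential contains $h_tH_uQU$, the soft terms are $-{\cal L}\supset h_tA_tH_u\tilde Q\tilde U+\frac12M_3\tilde g\tilde g+{\rm h.c.}$, and the bottom sector is analogous. Gauginos couple through $-\sqrt2\,g\,\phi^\dagger T^a\psi\lambda^a+{\rm h.c.}$ The soft squark masses are $m_Q,m_U,m_D$, and the loop factors are
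\begin{equation}
\eta_u=\frac{3h_t^2}{16\pi^2},\qquad \eta_d=\frac{3h_b^2}{16\pi^2},\qquad
\kappa=\frac{C_Fg_s^2}{16\pi^2}=\frac{\alpha_s}{3\pi}.
\end{equation}
For an effective interaction $-H^+\bar{\tilde\chi}^+_i(C^L_{ij}P_L+C^R_{ij}P_R)\tilde\chi^0_j$ and final-state masses $m_i,m_j$, the width is
\begin{equation}\label{width}
\Gamma_{ij}=\frac{\lambda^{1/2}(s,m_i^2,m_j^2)}{16\pi m_{H^+}^3}
\Big[(|C^L_{ij}|^2+|C^R_{ij}|^2)(s-m_i^2-m_j^2)-4m_im_j{\rm Re}(C^L_{ij}C^{R*}_{ij})\Big],
\end{equation}
where $\lambda$ is the K\"all\'en function.

In a coloured loop, every cut that isolates an external electroweakino crosses a squark or a gluino. Under Eq.~(\ref{hier}) we may therefore expand the proper vertex and the electroweakino self-energies in the light masses and the vacuum expectation values $v_{u,d}$. The leading term of the vertex is the Higgs--higgsino--gaugino vertex of the unbroken theory with light-like fermion momenta. Its integrals are infrared convergent, as the formulas below show, and the omitted terms are $O(m/M_S)$ up to logarithms. With the mixing matrices $U,V,N$ of Ref.~\cite{gh}, the couplings become
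\begin{align}\label{coup}
C^L_{ij}&=r_d\Big[G_{2d}(s)\Big(N^*_{j3}U^*_{i1}-\tfrac1{\sqrt2}N^*_{j2}U^*_{i2}\Big)-\tfrac1{\sqrt2}G_{1d}(s)N^*_{j1}U^*_{i2}\Big],\nb\\
C^R_{ij}&=r_u\Big[\bar G_{2u}(s)\Big(N_{j4}V_{i1}+\tfrac1{\sqrt2}N_{j2}V_{i2}\Big)+\tfrac1{\sqrt2}\bar G_{1u}(s)N_{j1}V_{i2}\Big],\nb\\
G_{af}(s)&=g_a\sqrt{Z_aZ_f}\,\big[1+\Lambda_{af}(s)\big],\qquad g_1=g',\quad g_2=g .
\end{align}
The bar on $G$ conjugates the parameters but not the loop integrals. For $H^-$ decay all parameters and mixing matrices are conjugated. The ingredients are as follows.
\begin{itemize}
\item The factors $Z_{1,2}$ of the gauginos and $Z_{u,d}$ of the higgsinos are given by $Z^{-1}=\lim_{p^2\to0}[1-\Sigma(p^2)/p^2]$ at $v_{u,d}=0$. Here $\Sigma$ is the coloured-loop part of the chirality-preserving self-energy, known through two loops for arbitrary masses from Secs.~III and IV of Ref.~\cite{martinF}.

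\item The matrices $U,V,N$ diagonalize mass matrices of the tree-level form with $g_av_f$ replaced by $G_{af}(0)v_f$. The entries $M_1,M_2,\mu$ are the loop-corrected ones and can be fixed from physical masses.

\item Let the inverse propagator of $(G^+,H^+)$ be $s-{\rm diag}(0,m_{H^+}^2)-\Pi(s)$, with the tadpole terms and the mass shift included in $\Pi$. Its null vector and the residue at the pole give
\begin{equation}\label{leg}
r_u=\cos\beta\,\big(1+\tfrac12\Pi'_{HH}\big)+\sin\beta\,\frac{\Pi_{GH}}s,\quad
r_d=\sin\beta\,\big(1+\tfrac12\Pi'_{HH}\big)-\cos\beta\,\frac{\Pi_{GH}}s .
\end{equation}
Secs.~III and V\,A of Ref.~\cite{martinH} give the one-loop and all strong two-loop terms of $\Pi$, for arbitrary $s$ and complex parameters.

\item The vertex corrections depend on one function $F(x,y;A)$. Here $x$ is the squared squark mass of the multiplet to which the gaugino couples, and $y$ is that of the other multiplet:
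\begin{align}\label{lam}
\Lambda_{2u}&=\eta_uF(m_Q^2,m_U^2;A_t),\qquad \Lambda_{2d}=\eta_dF(m_Q^2,m_D^2;A_b),\nb\\
\Lambda_{1u}&=\eta_u\big[-\tfrac13F(m_Q^2,m_U^2;A_t)+\tfrac43F(m_U^2,m_Q^2;A_t)\big],\nb\\
\Lambda_{1d}&=\eta_d\big[\tfrac13F(m_Q^2,m_D^2;A_b)+\tfrac23F(m_D^2,m_Q^2;A_b)\big].
\end{align}
\end{itemize}

Our main result is the function $F$ through two loops. We write
\begin{gather}
q=-s-i0,\quad \omega=|M_3|^2,\quad z=\frac qx,\quad u=1-z,\quad L=\ln z,\quad L_X=\ln\frac X{\mu_R^2},\nb\\
\phi_1=-\frac Lu,\quad \phi_2=\frac{\zeta_2-\Li_2(u)}z,\quad
\phi_3=\frac{\zeta_3-\Li_3(u)}z,\quad \phi_{12}=\frac{\zeta_3-S_{1,2}(u)}z,
\end{gather}
where $S_{n,p}$ is the Nielsen polylogarithm. For integration variables, $\bar w=1-w$. We show in the Appendix that
\begin{equation}\label{main}
F=F_1+\kappa\,\big(F_g+F_{\tilde g}-2A^*M_3F_A\big),\qquad F_1=2-L_q-\phi_2 .
\end{equation}
The part that does not depend on the gluino mass is
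\begin{align}\label{Fg}
F_g={}&2L_q^2-12L_q+24-12\zeta_3+(6-2L_x)\phi_1+(6L_x-12)\phi_2\nb\\
&+(4-8L)\phi_3-4\phi_{12}+\frac4z(\phi_3-\zeta_2)\nb\\
&+\frac1z\Big[\tfrac32\zeta_4-8\Li_4(u)-4S_{2,2}(u)+5\Li_2^2(u)-2\zeta_2\Li_2(u)\Big].
\end{align}
With $a=\tau+tq$ and $\sigma_X=\omega/\bar w+X/w$, the gluino part is
\begin{align}\label{Fgl}
F_{\tilde g}={}&2\int_0^1dt\int_0^\infty d\tau\,\frac{\tau\,K(a,\tau)}{a(\tau+x)},\nb\\
K(a,\tau)={}&1+\frac{(x-\omega)\big[2-L_\omega-(1+\omega/\tau)\ln(1+\tau/\omega)\big]+\omega(L_\omega-1)}{\tau+x}\nb\\
&+\int_0^1dw\Big[\bar w\ln\frac{a+\sigma_x}a+\bar w\ln\frac{a+\sigma_y}a
-\frac{wa+y}{w(a-\tau)+y}\ln\frac{a+\sigma_y}{\tau+\sigma_0}\Big].
\end{align}
The coefficient of the trilinear coupling is
\begin{align}\label{FA}
F_A={}&\int_0^1dt\int_0^1dw\int_0^1d\xi\;\frac{P(\rho R)-P(0)}{w\rho}\nb\\
&+\int_0^1dt\int_{ty/\bar t}^\infty\frac{d\tau}{a+x}\int_0^1\frac{w\,dw}{x-wtq}\ln\frac{\tau+\sigma_x}{a+\sigma_0},
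\end{align}
where
\begin{gather}
\rho=\frac{\bar wt\bar tq+tx+\bar ty}w+\frac\omega{\bar w},\qquad
R=\min\Big(\frac\xi t,\frac{\bar\xi}{\bar t}\Big),\nb\\
P(r)=\ln(\xi\bar\xi q+r)+x\int_0^1\frac{\alpha\,d\alpha}{\alpha^2\xi\bar\xi q+\alpha r+\bar\alpha x}.
\end{gather}
The function $P$ is elementary, so Eqs.~(\ref{Fgl}) and (\ref{FA}) are convergent triple integrals of elementary functions. Their apparent poles at $\rho=0$, $wtq=-y$ and $wtq=x$ are removable. For $s>0$ the $\tau$ contours can be moved into the lower half-plane. The two-loop correction to the width is the $O(\kappa)$ term of Eq.~(\ref{width}), taken to first order in the coloured loops.

We have checked the result in four ways.
\begin{itemize}
\item After the subdivergences are subtracted, the pole of $F$ is $1/\epsilon+\kappa(2/\epsilon-2/\epsilon^2)$. It is independent of $s$ and of all masses. It corresponds to the known anomalous dimension $\eta_f(1+4\kappa)$ of the Higgs superfield \cite{mv}, so the amplitude is ultraviolet finite.

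\item The two-loop coefficient $F_2$ in Eq.~(\ref{main}) obeys $\partial F_2/\partial\ln\mu_R^2=4+4F_1+4\omega\,\partial_xF_1$. This is what the running of $h_{t,b}$ and $x$ requires.

\item The separate terms of Eq.~(\ref{Fg}) diverge logarithmically for $s\to0$. These logarithms cancel, leaving $F_g=2L_x^2-6L_x+5-2\zeta_2$.

\item For $s\gg M_S^2$ supersymmetry is restored, and
\begin{equation}\label{large}
F\to F_\infty=2-L_q+\kappa\,\big(2L_q^2-12L_q+22-12\zeta_3\big).
\end{equation}
The self-energy of the doublet $H_f$ in this limit is $-s\eta_fF_\infty$, as shown in the Appendix. The vertex and propagator corrections thus agree, including their constants, as expected from the supersymmetric Ward identity.
\end{itemize}

We now consider three cases in which the integrals can be done in closed form. The numbers quoted are values of these closed expressions.

At $s=0$ and $x=y=\omega=\mu_R^2=M^2$ we obtain
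\begin{align}\label{zero}
F&=1+\kappa\Big[2+3\zeta_2+S-(1-\zeta_2+S)\frac{A^*M_3}{M^2}\Big]\nb\\
&\simeq1+\kappa\Big[10.45-2.87\,\frac{A^*M_3}{M^2}\Big],
\end{align}
with $S=2\sqrt3\,{\rm Cl}_2(\pi/3)$. For $\kappa=0.009$ and real $|A|\le2M$, the strong correction is $4\%$ to $15\%$ of the one-loop vertex.

For $m_{H^+}\gg M_S$ we insert Eq.~(\ref{large}) and the corresponding self-energies into Eqs.~(\ref{leg}) and (\ref{lam}). All four products $r_f(1+\Lambda_{af})$ then acquire the same factor $1+\frac12\eta_H(F_\infty-\partial F_\infty/\partial L_q)$, where $\eta_H=\eta_u\cos^2\beta+\eta_d\sin^2\beta$. Every partial width is therefore
\begin{equation}\label{univ}
\Gamma_{ij}=\Gamma^0_{ij}\Big\{1+\eta_H\Big[3-L_s+\kappa\big(2L_s^2-16L_s+34-12\zeta_3-2\pi^2\big)\Big]\Big\}.
\end{equation}
Here $\Gamma^0_{ij}$ is the tree-level formula evaluated with the corrected mass matrices and the $s$-independent couplings $g_a\sqrt{Z_aZ_f}$. At $m_{H^+}=5\mu_R$ and $\kappa=0.009$, the one-loop and two-loop terms in the square bracket are $-0.22$ and $-0.28$. The latter changes the width by $-0.3\%$ for $\eta_H=0.01$.

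The third case is the CP asymmetry. Let $\mu,M_1,M_2$ be real. At leading power the one-loop amplitude then contains no CP-odd phase. At two loops $A^*M_3$ supplies one, through the same gluino subdiagram that generates an asymmetry in $H^+\to t\bar b$ \cite{christova}. The self-energies are CP even at this power, so the vertex alone determines the effect:
\begin{equation}\label{cp}
\delta^{CP}_f\equiv\frac{|G_{2f}|^2-|\bar G_{2f}|^2}{|G_{2f}|^2+|\bar G_{2f}|^2}
=4\eta_f\kappa\;{\rm Im}(A^*M_3)\;{\rm Im}F_A .
\end{equation}
The bino couplings follow with the weights of Eq.~(\ref{lam}). A channel dominated by $G_{2d}$ has the $H^+$--$H^-$ rate asymmetry $\delta^{CP}_d$, and one dominated by $G_{2u}$ has $-\delta^{CP}_u$. Below the squark--squark and squark--gluino thresholds only the two-quark cut contributes, and
\begin{equation}\label{im}
{\rm Im}F_A=\pi\Big[1-\frac xs\ln\Big(1+\frac sx\Big)\Big]\int_0^1\!\!\int_0^1\frac{dt\,dw}{w\rho}.
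\end{equation}
For equal masses the last integral is $(2/s)\arcsin^2(\sqrt s/2M)$. Then $M^2\,{\rm Im}F_A$ rises from $0$ to $2.3$ as $\sqrt s$ goes from $0$ to $2M$. With $\eta_f=0.014$, $\kappa=0.009$ and ${\rm Im}(A^*M_3)=2M^2$, the asymmetry reaches about $2\times10^{-3}$. Power-suppressed one-loop terms must be added to this when $m/M_S$ is not very small.

To summarize, we have obtained the two-loop SUSY-QCD vertex for $H^+\to\tilde\chi^+_i\tilde\chi^0_j$ at arbitrary Higgs mass. With the self-energies of Refs.~\cite{martinH,martinF}, it extends the quark and squark corrections of Ref.~\cite{wan} by one order in $\alpha_s$, for all $i,j$ and for complex parameters. In the cases evaluated, the new terms change the widths by a few per mille. We have not included two-loop terms suppressed by $m/M_S$ or those without $\alpha_s$, and we have made no numerical scan. Like the one-loop results, ours does not apply in the immediate vicinity of a squark-pair threshold.

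\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we derive Eqs.~(\ref{lam})--(\ref{FA}) and their limits. We work with Euclidean momenta at $q>0$ and continue at the end. The gaugino and higgsino momenta satisfy $p_1^2=p_2^2=0$ and $(p_1+p_2)^2=q$. The measure is $\int_k=(\mu_R^2e^{\gamma_E})^\epsilon\int d^dk/\pi^{d/2}$ with $d=4-2\epsilon$. We set
\begin{equation}
k_1=k+p_1,\quad k_2=k-p_2,\quad a=k_1^2,\quad b=k_2^2,\quad c=k^2,\quad D=c+x .
\end{equation}
The quantities $l_{1,2},a',b',c',D'$ are defined in the same way from the second loop momentum $l$. We use
\begin{gather}
A_0(X)=\int_l\frac1{l^2+X},\qquad B(k^2;X)=\int_l\frac1{(l^2+X)(k-l)^2},\qquad B(k^2)=B(k^2;0),\nb\\
C(X,Y,W)=\int_l\frac1{(a'+X)(b'+Y)[(k-l)^2+W]} .
\end{gather}

Most integrations follow from one formula. Let $p^2=0$ and let $f$ be a Laplace transform in both arguments. In four dimensions, and up to terms proportional to $p^\mu$,
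\begin{equation}\label{lemma}
\int_l\frac{f\big((l+p)^2,l^2\big)\,\{1,l^\mu\}}{(l-k)^2+W}
=\int_0^1dw\int_{Ww/\bar w}^\infty d\sigma\,f\big(\sigma+w(k+p)^2,\sigma+wk^2\big)\,\{1,wk^\mu\}.
\end{equation}
It suffices to prove this for $f=e^{-\alpha(l+p)^2-\gamma l^2}=e^{-n(l+\alpha p/n)^2}$, where $n=\alpha+\gamma$. Give the remaining propagator the Schwinger parameter $nw/\bar w$. The Gaussian is centred at $l=wk-\bar w\alpha p/n$, and its integral is
\[
\int_0^1\frac{dw}n\,\exp\big[-nWw/\bar w-w\alpha(k+p)^2-w\gamma k^2\big],
\]
which is the right-hand side. Taking $p=p_1$ and $k=p_2$ gives
\begin{equation}\label{outer}
\int_k\frac{f(a,c)}{b+W}=\int_0^1dt\int_{Wt/\bar t}^\infty d\tau\,f(\tau+tq,\tau).
\end{equation}
Related low-dimensional representations of two-loop vertices are given in Ref.~\cite{ckk}. By Eq.~(\ref{lemma}), the scalar ($n=0$) and vector ($n=1$) triangles at a light-like leg are
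\begin{equation}\label{tri}
\int_0^1dw\,w^n\int_{Ww/\bar w}^\infty\frac{d\sigma}{(\sigma+wa+X)(\sigma+wc+Y)} .
\end{equation}
We call this function $T_n$, $\tilde T_n$ and $T^A_n$ for $(X,Y,W)=(0,x,0)$, $(y,0,\omega)$ and $(0,x,\omega)$, respectively.

Diagrams with two colour traces vanish. Each remaining diagram has one coloured loop carrying the three external legs, and one chord, which is a gluon, a gluino or a four-squark vertex. The chord separates the legs as $0+3$ or $1+2$. Every diagram is thus a triangle with one self-energy or vertex insertion.

There are two triangles. Triangle I has quarks of momenta $k_1,k_2$ and a squark of momentum $k$. Triangle II has two squarks and one quark, and is proportional to $A^*$. An odd number of Dirac matrices on the open fermion line reduces to $\slashed p_1$ or $\slashed p_2$ and vanishes on shell. This removes triangle II at one loop. In triangle I we have $\slashed k_1\slashed k_2\to c$ between the spinors, and Eq.~(\ref{outer}) gives
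\begin{equation}
\int_k\frac c{abD}=B(q)-x\int_k\frac1{abD}=\frac1\epsilon+F_1 .
\end{equation}
For $H_u$ the tree-level generator $T_H$ is replaced by $T_H-\eta_u[T_QF(m_Q^2,m_U^2)+T_UF(m_U^2,m_Q^2)]$, with $T_H+T_Q+T_U=0$, and similarly for $H_d$. The hypercharges $\frac16,-\frac23,\frac13$ of $Q,U,D$ then give Eq.~(\ref{lam}).

The insertions in triangle I multiply the integrand $c/(abD)$ by $\kappa$ times the following factors.
\begin{itemize}
\item The gluon and gluino self-energies of the two quarks give
\begin{equation}
-2B(a)-2B(b)+2\int_0^1dw\,\bar w\Big[\ln\frac{a+\sigma_x}a+\ln\frac{b+\sigma_y}b\Big].
\end{equation}
The last term decreases at large $k$ and is needed only at $\epsilon=0$.

\item The squark self-energy, including the four-squark vertex, gives
\begin{equation}
\frac2D\big[(c-x)B(c;x)-A_0(x)-(c+\omega)B(c;\omega)+A_0(\omega)\big].
\end{equation}

\item At the Higgs vertex, gluon exchange has the numerator $\gamma^\mu\slashed l_1\slashed l_2\gamma_\mu=2(a'+b'-q)$. Gluino exchange needs a mass insertion and has the coupling factor $-2C_Fg_s^2$, because it joins a triplet to an antitriplet. Together they give
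\begin{equation}
2B(a)+2B(b)-2qC(0,0,0)-2A^*M_3\,C(x,y,\omega).
\end{equation}

\item At the gaugino vertex, gluon exchange has the numerator $\slashed l_1(\slashed k+\slashed l)\slashed k_1\slashed k_2$ and the inner denominator $a'D'(k-l)^2$. Using $k+l=k_1+l_1-2p_1$, the numerator becomes $a\slashed l\slashed k+(2c'-a')c$. The factor is
\begin{equation}
aT_1+2B(a)-2xT_0-B(c;x).
\end{equation}
Gluon exchange at the higgsino vertex gives the same with $a\to b$.

\item At the higgsino vertex, gluino exchange has the numerator $2\slashed k_1\slashed k_2(\slashed l-\slashed k)\slashed l\to2(b'c-b\slashed k\slashed l)$ and the inner denominator $c'(b'+y)[(k-l)^2+\omega]$. The factor is
\begin{equation}
2B(c;\omega)-2y\tilde T_0(b,c)-2b\tilde T_1(b,c).
\end{equation}
\end{itemize}
Gluino exchange at the gaugino vertex needs a mass insertion and adds one Dirac matrix to the open line. It is the only insertion that changes the parity of their number. It therefore vanishes in triangle I and is the only surviving insertion in triangle II. There its coupling factor is $+2C_Fg_s^2$ and its numerator is $\slashed l_1M_3(-\slashed k)$, so it contributes
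\begin{equation}\label{II}
-2\kappa A^*M_3\int_k\frac{T_1^A(a,c)}{(a+x)(b+y)} .
\end{equation}
By Eqs.~(\ref{outer}) and (\ref{tri}), this is the second line of Eq.~(\ref{FA}).

We add the $A$-independent factors and use the symmetry $a\leftrightarrow b$ of the outer integral. The sum is $4B(a)+E+2K(a,c)$, where
\begin{equation}\label{E}
E=-2qC(0,0,0)+2(aT_1-1)-4xT_0-\frac{4xB(c;x)+2A_0(x)}D
\end{equation}
and $K$ is the function of Eq.~(\ref{Fgl}) before its poles are removed. The poles of $E+2K$ add up to $-4\omega/(\epsilon D)$ and are cancelled by the mass counterterm $\delta x=-4\kappa\omega/\epsilon$. Since $T_1$ and $\tilde T_1$ have the same massless limit in $d$ dimensions, $E+2K$ decreases as a power at large $k$. It can thus be integrated at $d=4$. Applying Eq.~(\ref{outer}) to $2K$ gives Eq.~(\ref{Fgl}).

The Yukawa counterterm $\delta h^2/h^2=-4\kappa/\epsilon$ turns $4B(a)$ into $4[B(a)-1/\epsilon]$. After writing $c/D=1-x/D$, the only divergent integral is a product of massless bubbles,
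\begin{equation}\label{div}
4\int_k\frac{B(a)-1/\epsilon}{ab}=-\frac2{\epsilon^2}+\frac2\epsilon+2L_q^2-12L_q+22 .
\end{equation}
The other terms of $F_g$ are averages $\langle d_n\rangle=z^{-1}\int_0^zdz'\,d_n(z')$ of the five densities below. We set $x=1$ and omit the argument $u$ of the polylogarithms.
\begin{itemize}
\item The rest of the $B(a)$ term and the last term of Eq.~(\ref{E}) follow directly from Eq.~(\ref{outer}):
\begin{equation}
d_1=(4L_x-8)\phi_1+\frac{4\Li_2-2L^2}u,\qquad
d_2=(2L_x-6)\frac{1-z\phi_1}u+\frac{4\Li_2}u .
\end{equation}

\item For the $T_n$ terms, put $a=\tau+z$, $c=\tau$ and $\ell=\ln(1+\tau)$. Eq.~(\ref{tri}) gives $dT_0/d\tau=-\ell/(\tau a)$ and $dT_1/d\tau=-(\tau-\ell)/(\tau^2a)$. We integrate by parts and use
\[
\int_0^\infty\frac{d\tau}{\tau a}\Big\{\ell,\;\ell^2,\;\ell\ln\frac az\Big\}=\{\phi_2,\;2\phi_3,\;\phi_3+\phi_{12}\},\qquad
\int_0^\infty d\tau\,\frac{\ell^2}{\tau^2}=2\zeta_2 .
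\]
The densities of $2(aT_1-1)$ and $-4T_0$ are then
\begin{equation}
d_3=2+2\phi_1+\frac{4(\Li_2-\phi_3)}z,\qquad d_4=-8\phi_3+\frac{4(\Li_3-S_{1,2})}u .
\end{equation}

\item The first term of Eq.~(\ref{E}) is a one-mass ladder of the class studied in Ref.~\cite{fkv}. We use $1/D=\int\frac{d\nu}{2\pi i}\,\pi_\nu c^{-\nu}$, with $\pi_\nu=\pi/\sin\pi\nu$ and $0<{\rm Re}\,\nu<1$. For $J(\nu)=\int_kc^{-\nu}C(0,0,0)/(ab)$, the triangle rule \cite{ct} gives $\epsilon J=J_1-J_0$, where
\[
J_1=\int_k\!\int_l\frac{c^{-\nu}}{b\,a'^2b'(k-l)^2},\qquad
J_0=\int_l\frac1{a'^2b'}\int_k\frac{c^{-\nu}}{ab}=-\frac{\pi_\nu\,q^{-1-\nu}}{(1-\nu)\epsilon}+O(1).
\]
Combining $b$ with $c$, and then the result with $b'$, by Feynman parameters leaves only massless bubbles. One finds
\begin{gather}
\frac{J_1}{J_0}=R_1\,\frac{2(\nu+\epsilon)-\nu R_2}{\nu+2\epsilon},\qquad
R_2=\frac{\Gamma(1+\nu+\epsilon)\Gamma(1-2\epsilon)}{\Gamma(1+\nu)\Gamma(1-\epsilon)},\nb\\
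R_1=\frac{\Gamma^2(1-\nu-2\epsilon)\,\Gamma(1+\nu+2\epsilon)}{\Gamma(1+\epsilon)\Gamma(1+\nu+\epsilon)\Gamma(1-\nu-\epsilon)\Gamma(1-\nu-3\epsilon)} .
\end{gather}
Expanding to $O(\epsilon^2)$, with $\Psi=[\psi(\nu)+\gamma_E]^2+\psi'(\nu)-\zeta_2$, gives
\begin{equation}
J(\nu)=\frac{\pi_\nu\,q^{-1-\nu}}{1-\nu}\big[\Psi-2\pi_\nu^2+3\psi'(1-\nu)+3\zeta_2\big].
\end{equation}
This reproduces the known value $J(0)=6\zeta_3/q$. The factor $1/(1-\nu)$ represents the average over $z$. The required inverse Mellin transforms are
\begin{align}
\pi_\nu^2&\to\phi_1, & \pi_\nu^2\psi'(1-\nu)&\to(2S_{1,2}+L\,\Li_2-2\zeta_2L)/u,\nb\\
\pi_\nu^4&\to\phi_1(L^2+4\pi^2)/6, & \pi_\nu^2\Psi&\to-2\Li_3(-u/z)/u .
\end{align}
The two on the right are the integrals $\int_0^1dt\,\phi_1(t)\phi_1(tz)$ and $\int_0^1dt\,\ln^2\bar t/(1-tu)$. With $-\Li_3(-u/z)=\Li_3-S_{1,2}-L\,\Li_2-L^3/6$ we obtain
\begin{equation}
d_5=-12\zeta_3+\frac2u\big[2\Li_3+4S_{1,2}+L(\Li_2-\zeta_2)\big].
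\end{equation}
\end{itemize}
The following averages can be verified by differentiation:
\begin{gather}
\langle\phi_1\rangle=\phi_2,\quad \Big\langle\frac{\Li_2}u\Big\rangle=\phi_3,\quad
\Big\langle\frac{L^2}{2u}\Big\rangle=\phi_{12},\quad \Big\langle\frac{1-z\phi_1}u\Big\rangle=\phi_2-\phi_1,\nb\\
\Big\langle\frac{\Li_3}u\Big\rangle=\frac{\zeta_4-\Li_4}z,\quad
\Big\langle\frac{S_{1,2}}u\Big\rangle=\frac{\zeta_4/4-S_{2,2}}z,\quad
\Big\langle\frac{L\,\Li_2}u\Big\rangle=\frac{\Li_2^2-\zeta_2^2}{2z},\nb\\
\Big\langle\frac{\Li_2-\phi_3}z\Big\rangle=\frac{\phi_3-\zeta_2}z-\phi_3,\qquad
\langle\phi_3\rangle=L\phi_3-\frac{\Li_2^2-\zeta_2^2}{2z}.
\end{gather}
Adding $\sum_n\langle d_n\rangle$ to the finite part of Eq.~(\ref{div}) gives Eq.~(\ref{Fg}).

It remains to integrate the gluino exchange at the Higgs vertex. Feynman parameters give
\[
C(x,y,\omega)=\int_0^1dt\int_0^1\frac{dw}{w\,\Delta},\qquad \Delta=ta+\bar tb+\rho .
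\]
Partial fractions and one further parameter lead to the Wick--Cutkosky kernel $R$ \cite{wc}:
\begin{equation}
\frac\rho{ab\Delta}=\frac1{ab}-\frac t{b\Delta}-\frac{\bar t}{a\Delta}
=\int_0^1d\xi\Big[\frac1{(\xi a+\bar\xi b)^2}-\frac1{(\xi a+\bar\xi b+\rho R)^2}\Big].
\end{equation}
Since $\int_k(c/D)(\xi a+\bar\xi b+r)^{-2}=1/\epsilon-P(r)$, this gives the first line of Eq.~(\ref{FA}). The two-quark cut of this diagram sets $a=b=0$ in $C(x,y,\omega)$ and multiplies it by ${\rm Im}F_1$. Eq.~(\ref{II}) has no such cut, and Eq.~(\ref{im}) follows.

For $q\gg M_S^2$, the term $A^*M_3F_A$ vanishes and
\[
F_{\tilde g}\to2\int_0^\infty d\tau\Big[\frac1{1+\tau}-\ln\Big(1+\frac1\tau\Big)\Big]=-2 .
\]
With Eq.~(\ref{Fg}) this gives Eq.~(\ref{large}). In the massless Higgs self-energy, the quark self-energies cancel the $B$ terms of the Higgs vertex. What remains is
\begin{equation}
\eta_f\int_k\frac{q-a-b}{ab}\big[1-2\kappa qC(0,0,0)\big]
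=\eta_f\,q\Big[B(q)+\kappa\Big(4\int_k\frac{B(a)}{ab}-12\zeta_3\Big)\Big],
\end{equation}
which equals $\eta_fqF_\infty$ after renormalization.

Finally, let $q=0$ and $x=y=\omega=\mu_R^2=1$. Denote by $b_n(\tau)$ the subtracted bubble with $n$ massive lines. Then $\tilde T_0=b_1-b_2$ and $2\tau\tilde T_1=2\tau T^A_1=(1+\tau)\tilde T_0+b_2-1$, so that
\[
K=b_0-b_1+\tfrac12(3-b_2)-\tfrac12(1+\tau)\tilde T_0-\frac1{1+\tau}.
\]
Elementary integration and the known two-loop vacuum integrals \cite{vac} give
\begin{gather}
\int_0^\infty d\tau\,\frac{b_0-b_1}{1+\tau}=2\zeta_2,\qquad
\int_0^\infty d\tau\Big[\frac{3-b_1}{1+\tau}-\tilde T_0\Big]=2\zeta_2-1,\nb\\
\int_0^\infty\frac{d\tau}{1+\tau}\Big\{\tilde T_0,\;\frac{b_2}{1+\tau},\;C(1,1,1)\Big\}=\Big\{S-\zeta_2,\;2-\frac{2S}3,\;\frac S3\Big\}.
\end{gather}
Hence $F_{\tilde g}=5\zeta_2-3+S$ and $F_A=\frac12(1-\zeta_2+S)$, which gives Eq.~(\ref{zero}).

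\end{document}
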